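\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ulocal}{\mathsf{ULOCAL}}
\newcommand{\local}{\mathsf{LOCAL}}
\newcommand{\ffiid}{\mathsf{ffiid}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\title{The Landscape of Uniform Local Complexities on Grids}
\author{Claude}
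\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which tails of the coding radius can be forced on a finitary factor of iid by a local problem, that is, by a shift of finite type, on $\Z^d$ with $d\ge2$. Greb\'ik and Rozho\v{n} proved that there is a gap below the tail $r^{-(d-1)}$ and found problems with each of the exponents $1,\dots,d-1$. We show that above their gap, outside a window of width $r^{o(1)}$, the only restriction is computability: a set of doubling tail bounds is the set of bounds achievable for some problem if and only if it is closed under weakening and is $\Sigma^0_2$. In particular:
\begin{enumerate}
\item[(a)] for $0<\alpha<d-1$, some problem has optimal tail $\Theta(r^{-\alpha})$ if and only if $\alpha$ is right-computable;
\item[(b)] the finite critical moments of local problems are exactly the numbers in $[0,d-1]$ that are lower limits of computable sequences of rationals;
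\item[(c)] having a finitary solution is a $\Sigma^1_1$-complete property of a problem.
\end{enumerate}
This answers a question of Greb\'ik and Rozho\v{n} and, in the stated range, the general question of Holroyd, Schramm and Wilson about the possible tails.
\end{abstract}

\section{Introduction}

This paper is about the cost of solving a local problem on the grid $\Z^d$, $d\ge 2$, from independent randomness. The question arose separately in probability and in distributed computing. Greb\'ik and Rozho\v{n} \cite{GR} identified the two versions and began a classification of the possible costs. We carry the classification through, apart from a subpolynomial window at one end of the range. We recall the setting and the earlier work first, and then state the results.

\paragraph{Finitary Factors and Uniform Algorithms}
A locally checkable problem (LCL) asks for a labeling of $\Z^d$ by a finite alphabet that obeys finitely many local constraints. To solve it, we give each vertex an independent random number. A vertex inspects larger and larger balls until it is certain of its label. All vertices follow the same rule, and the result must be correct almost surely. Such a rule is called a \emph{finitary factor of iid} or a \emph{uniform local algorithm}, and the distance $R$ that a vertex inspects is its \emph{coding radius}. The problem belongs to $\ulocal(t(\eps))$ if we can achieve $\P(R>t(\eps))\le\eps$. Thus the tail $r^{-\alpha}$ corresponds to the uniform complexity $(1/\eps)^{1/\alpha}$. The \emph{critical moment} $\bM(\Pi)$ of a problem $\Pi$ is the supremum of the $\alpha\geq 0$ for which $\E R^\alpha<\infty$ can be achieved.

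\paragraph{Gaps and Hierarchies}
In the $\local$ model, problems on tori have only three complexities: constant, $\log^* n$ and global \cite{BHK17}. Holroyd, Schramm and Wilson \cite{HSW} obtained an equally short list for finitary factors on $\Z$. They also showed that $3$-coloring $\Z^d$, $d\geq2$, has a power law tail. Greb\'ik and Rozho\v{n} proved that a problem with tail $o(r^{-(d-1)})$ already lies in $\ulocal(O(\log^*1/\eps))$, and that $\bM$ takes each of the values $1,\dots,d-1$. They asked whether a non-integer exponent can occur \cite[Section 8, Question 4]{GR}. Later, Berlow, Bernshteyn, Lyons and Weilacher \cite{BBLW} found problems that are solvable by a factor of iid but by no finitary one.

Rich hierarchies are known for the $\local$ model on trees and general graphs \cite{CP,BHK18} and for node-averaged complexity on trees \cite{BBK}. The hard instances in those papers are specially designed graphs. Here the graph is fixed and carries no input, so all the difficulty has to come from the constraints.

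\paragraph{Computability in Symbolic Dynamics}
The model for our answer is the theorem of Hochman and Meyerovitch \cite{HM} that the entropies of $\Z^d$ shifts of finite type are the nonnegative right-computable reals. (A real is \emph{right-computable} if it is the infimum of a computable sequence of rationals.) Meyerovitch \cite{Mey} characterized several growth exponents in a similar way. The tilings behind these theorems contain a rigid periodic hierarchy, so they cannot be sampled as factors of iid.

\subsection{Our Contribution}

Holroyd, Schramm and Wilson put the general question as follows \cite[Section 1]{HSW}.
\begin{quote}\emph{
For $d\geq 2$ we do not know what possible restrictions on the coding radius can be imposed by the requirement that an ffiid process belong to a given shift of finite type, besides the possibilities already seen [\dots]}
\end{quote}
A problem need not have a best algorithm, so we describe the whole set of tail bounds that it admits. We record a bound $\varphi$ by the exponents $a_j$ in $\varphi(2^j)=2^{-a_j}$.

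\begin{definition}
Put $\bar a_j=\lfloor (d-1)j-j^{2/3}\rfloor$. A \emph{profile} is a nondecreasing sequence of integers $a=(a_j)_{j\ge0}$ with $0\le a_j\le\bar a_j$. It is \emph{regular} if it is unbounded and its increments are bounded. The \emph{spectrum} $\Spec(\Pi)$ of an LCL $\Pi$ is the set of regular profiles $a$ such that some uniform algorithm for $\Pi$ satisfies $\P(R>2^j)=O(2^{-a_j})$.
\end{definition}

Up to constant factors, regular profiles are the same thing as nonincreasing functions $\varphi\to0$ with
\[
\varphi(2r)=\Omega(\varphi(r))\qquad\text{and}\qquad \varphi(r)=\Omega\big(r^{-(d-1)}\,2^{(\log_2 r)^{2/3}}\big).
\]
The first condition makes the bound independent of the norm on $\Z^d$. The second keeps it a factor $r^{o(1)}$ above the gap.

\begin{theorem}[Classification]\label{thm:main}
Let $d\ge2$. A set $\cS$ of regular profiles is the spectrum of an LCL on $\Z^d$ if and only if it satisfies the following two conditions.
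\begin{enumerate}
\item[(i)] If $a\in\cS$ and $b$ is a regular profile with $b_j\le a_j+O(1)$, then $b\in\cS$.
\item[(ii)] $\cS$ is $\Sigma^0_2$: there is a decidable predicate $\theta$ such that a regular profile $a$ lies in $\cS$ exactly when $\exists n\,\forall j\ \theta(n,a_0,\dots,a_j)$.
\end{enumerate}
In that case the LCL can be chosen so that each of its uniform algorithms satisfies $\P(R>2^j)=\Omega(2^{-a_j})$ for some $a\in\cS$.
\end{theorem}

\paragraph{Time Hierarchy}
Say that $\Pi$ has \emph{optimal tail} $\varphi$ if some uniform algorithm for $\Pi$ has $\P(R>r)=O(\varphi(r))$ and every one has $\P(R>r)=\Omega(\varphi(r))$.

\begin{corollary}\label{cor:hier}
Every computable regular profile is the optimal tail of an LCL on $\Z^d$. For $0<\alpha<d-1$, there is an LCL with optimal tail $r^{-\alpha}$, and so with uniform complexity $\Theta((1/\eps)^{1/\alpha})$, if and only if $\alpha$ is right-computable.
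\end{corollary}

For example, $r^{-1/2}$, $r^{-1/\pi}$ and $1/\log^* r$ are optimal tails on $\Z^2$. This answers Question 4 of \cite{GR} with matching upper and lower bounds.

\begin{corollary}\label{cor:mom}
The values of $\bM(\Pi)$, over the LCLs on $\Z^d$ that have a uniform algorithm, are exactly $\infty$ and those $\alpha\in[0,d-1]$ for which $\{q\in\mathbb Q:q<\alpha\}$ is $\Sigma^0_2$.
\end{corollary}

These $\alpha$ are the lower limits of computable sequences of rationals \cite{ZW}. The problems that we use for $\alpha>0$ have no best algorithm: each algorithm is beaten by another by a power of $r$.

\paragraph{The Class $\ffiid$}
Write $\ffiid$ for the class of LCLs that have a uniform algorithm.

\begin{corollary}\label{cor:ffiid}
The set of LCLs on $\Z^d$ that belong to $\ffiid$ is $\Sigma^1_1$-complete. Moreover, there is $\Pi\in\ffiid$ for which no uniform algorithm and no hyperarithmetic function $g$ satisfy $\P(R>g(i))\le2^{-i}$ for all $i$.
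\end{corollary}

We do not classify the bounds between $r^{-(d-1)}$ and $r^{-(d-1)}2^{(\log_2 r)^{2/3}}$, or bounds that fail the doubling condition.

\subsection{Roadmap}

Section~\ref{sec:prelim} fixes the definitions. In Section~\ref{sec:compact} we express the existence of an algorithm with a given tail as an infinite linear program, which gives the necessity of (ii). In Section~\ref{sec:hier} we show that an LCL can enforce computations at all scales while involving very few vertices in them. This adapts the fixed-point tilings of Durand, Romashchenko and Shen \cite{DRS}, which build on work of G\'acs \cite{Gacs}, to irregular random hierarchies. In Section~\ref{sec:tails} we use an error-correcting code to make a prescribed fraction of the vertices wait for each scale. Section~\ref{sec:class} derives the results above and Section~\ref{sec:open} lists some questions. The two appendices contain the proofs of Lemma~\ref{lem:tiling} and Theorem~\ref{thm:sim}.

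\section{Preliminaries}\label{sec:prelim}

We fix $d\ge2$ and use the $\ell_\infty$ distance. We write $B(z,r)$ for a ball and $A^{+r}$ for the $r$-neighborhood of a set $A$. Put $\mathbf 1=(1,\dots,1)$ and $\mathbf e=(1,0,\dots,0)$. Positive constants $c,C$ may change from line to line. They never depend on a level, a scale or a radius.

\subsection{LCL Problems and Uniform Algorithms}

An \emph{LCL} $\Pi$ consists of a finite alphabet $\Sigma$, a radius $t$ and a set of allowed labelings of $B(0,t)$. A \emph{$\Pi$-coloring} is a map $x:\Z^d\to\Sigma$ that shows an allowed pattern around every vertex. Our problems have no inputs, so the $\Pi$-colorings form a shift of finite type.

Let $\xi=(\xi_z)_{z\in\Z^d}$ be iid uniform on $[0,1]$. We freely split each $\xi_z$ into countably many independent variables. A \emph{factor of iid} is a measurable translation-equivariant function of $\xi$. An event $G$ is \emph{known within} $A\subseteq\Z^d$ if $\P(G\mid\xi|_A)=1$. Whether this happens depends only on $\xi|_A$. A discrete random variable is known within $A$ if its actual value is. Up to null sets, known events hold, they stay known when $A$ grows, and every consequence of finitely many known events is known.

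\begin{definition}
Let $x$ be a factor of iid that is almost surely a $\Pi$-coloring. Let $R(z)$ be the least $r$ such that $x(z)$ is known within $B(z,r)$, and put $R=R(0)$. We call $x$ a \emph{uniform algorithm} for $\Pi$ if $R<\infty$ almost surely.
\end{definition}

This is the coding radius of \cite{HSW,GR}, up to the choice of norm and a modification of the factor on a null set. We use the gap theorem only in the proof of Corollary~\ref{cor:mom}.

\begin{theorem}[{\cite[Section 3.2]{GR}}]\label{thm:gap}
If $\Pi$ has a uniform algorithm with $\P(R>r)=o(r^{-(d-1)})$, then $\Pi\in\ulocal(O(\log^*1/\eps))$. In particular $\bM(\Pi)=\infty$.
\end{theorem}

\subsection{Box Tilings}

A \emph{box} $P$ is a product of $d$ finite intervals of integers. Its \emph{side lengths} are their cardinalities, and its \emph{corner} $\gamma(P)$ is its coordinatewise least point. A \emph{tiling} is a partition of $\Z^d$ into boxes, called \emph{tiles}. The \emph{density} of a translation-invariant random family of disjoint boxes is the probability that $0$ is the corner of one of them. We compare densities by double counting, that is, by the mass transport principle. For instance, if the side lengths are at least $L$, the density is at most $L^{-d}$ times the probability that $0$ is covered.

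The first lemma shows how one tiling can describe another by local rules.

\begin{lemma}\label{lem:lists}
Let $\cT$ be a tiling and $D\ge0$. Suppose that each $P\in\cT$ carries a list of pairwise disjoint boxes that all meet $P^{+D}$ and together cover it. Suppose that the lists are \emph{compatible}: if $P,P'$ are at distance $1$, then a box that meets both $P^{+D}$ and $P'^{+D}$ is on both lists or on neither. Then the listed boxes form a tiling, and the list of $P$ consists of its tiles that meet $P^{+D}$.
\end{lemma}

\begin{proof}
Let $F$ be a listed box. The tiles $P$ for which $P^{+D}$ meets $F$ are those that meet the box $F^{+D}$. They form a connected family, so $F$ is on all their lists. Two listed boxes that share a point $z$ are therefore both on the list of the tile containing $z$, and so are equal.
\end{proof}

The second lemma is a quantitative version of a construction of Gao and Jackson \cite[Theorem 3.1]{GJ}. We need constants that are uniform in the scale, so we prove it in Appendix~\ref{app:tiling}.

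\begin{lemma}\label{lem:tiling}
For all integers $1\le h\le L$ there is a factor of iid tiling with side lengths in $[L,L+h]$ such that, for all $r$, the set of tiles meeting $B(z,2L)$ is known within $B(z,r)$ with probability at least $1-C\exp(-c\,rh/L^2)$. Here $c$ and $C$ depend only on $d$.
\end{lemma}

\section{A Compactness Theorem for $\ulocal$}\label{sec:compact}

A uniform algorithm consists of arbitrary measurable functions of real variables, and these do not form a compact space. We replace an algorithm by the joint law of its decisions on all rearrangements of the random numbers. Such laws do form a compact space, and the Aldous--Hoover theorem turns them back into algorithms.

\begin{theorem}[Aldous, Hoover; see {\cite[Theorem 7.22]{Kal}}]\label{thm:AH}
Let $(X_\iota)$ be a random array with values in a finite set, indexed by the finite sequences $\iota$ of distinct elements of a countably infinite set $V$. Suppose that its law is invariant under finitely supported permutations of $V$. Let $\eta_S$, for finite $S\subseteq V$, be iid uniform on $[0,1]$. Then there are measurable functions $g_n$ such that $(X_\iota)$ has the same law as the array with entries $g_n\big((\eta_{\iota(A)})_{A\subseteq\{1,\dots,n\}}\big)$, where $n$ is the length of $\iota$.
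\end{theorem}

\begin{theorem}\label{thm:compact}
There is a decidable test, whose input is an LCL and a finite sequence of rationals, with the following property. Let $p_0,p_1,\dots$ be nonnegative rationals that tend to $0$. Then $\Pi$ has a uniform algorithm with $\P(R>2^j)\le p_j$ for all $j$ if and only if $(\Pi,p_0,\dots,p_n)$ passes the test for all $n$.
\end{theorem}

\begin{proof}
Put $B_j=B(0,2^j)$. Consider random arrays $(X_\iota)$ with values in $\Sigma\cup\{\bot\}$, indexed by the injections $\iota:B_j\to\Z^d$, $j\ge0$. Write $X_{z,j}$ for the entry at the injection $v\mapsto z+v$ of $B_j$. We impose three conditions.
\begin{enumerate}
\item[(L1)] The law is invariant under $\iota\mapsto\pi\circ\iota$ for every finitely supported permutation $\pi$ of $\Z^d$.
\item[(L2)] Almost surely, $X_{z,j}\ne\bot$ implies $X_{z,j+1}=X_{z,j}$, and each pattern $(X_{z+v,j})_{v\in B(0,t)}$ is allowed or contains $\bot$.
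\item[(L3)] If $\iota_1,\dots,\iota_m$ are injections of $B_j$ with pairwise disjoint images, then
\[\P(X_{\iota_1}=\dots=X_{\iota_m}=\bot)\le p_j^m.\]
\end{enumerate}
We claim that the required algorithm exists if and only if such an array exists.

Given an algorithm, let $f_j(\xi|_{B_j})$ be the label of $0$ if it is known within $B_j$, and $\bot$ otherwise. Then $X_\iota=f_j(\xi\circ\iota)$ satisfies (L1)--(L3).

Conversely, take an array. Order each $B_j$ and declare the entries of all other lengths to be $\bot$. By Theorem~\ref{thm:AH} we may assume that $X_\iota=g_j((\eta_{\iota(A)})_{A\subseteq B_j})$. Let $\rho_j=\P(X_{0,j}=\bot\mid\eta_\emptyset)$. Entries with disjoint images are conditionally independent given $\eta_\emptyset$, so (L3) says that $\E\rho_j^m\le p_j^m$ for all $m$. Hence $\rho_j\le p_j$ almost surely. Fix a value of $\eta_\emptyset$ for which all these inequalities hold and (L2) still holds almost surely.

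Now store each $\eta_S$, $S\neq\emptyset$, at the lexicographically first vertex $z$ of $S$, under the name $S-z$. The vertices then hold iid data, and $X_{z,j}$ is an equivariant function of the data in $B(z,2^j)$. As $p_j\to0$, the entries $X_{z,j}$ are eventually equal to a label $x(z)$. By (L2), $x$ is a $\Pi$-coloring with $\P(R>2^j)\le p_j$. This proves the claim.

Conditions (L1)--(L3) form a computable list of rational linear equations and inequalities, each in a finite-dimensional marginal of the law. The space of all laws is compact, so the list is satisfiable if and only if each finite part is. The test takes the first $n$ constraints, drops those that mention some $p_j$ with $j>n$, and decides whether this finite linear program is feasible.
\end{proof}

\section{Hierarchical Problems: General Results}\label{sec:hier}

It is easier to design problems when there are processors at every scale, with memory that grows with the scale. In this section we define such a model and translate it into ordinary LCLs. Put
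\[
L_k=2^{k^2},\qquad H_k=(1+2^{-k})L_k,\qquad N_k=L_{k+1}/L_k=2^{2k+1}.
\]
A \emph{$k$-box} is a box with side lengths in $[L_k,H_k]$. It contains at most one point of any translate of $H_k\Z^d$.

\begin{definition}
A \emph{hierarchy} is a sequence $(\cT_k)_{k\ge k_0}$, where $\cT_k$ is a tiling by $k$-boxes. The tilings need not be nested. Two distinct tiles of $\cT_k$ are \emph{neighbors} if their distance is at most $3L_k$. The \emph{parent} of $P\in\cT_k$ is the tile of $\cT_{k+1}$ that contains $\gamma(P)$, and $P$ is then its \emph{child}.
\end{definition}

\begin{definition}
A \emph{hierarchical problem} is given by a \emph{rule}, which is an algorithm that runs in time polynomial in $k$. The rule receives $k$, a $k$-box $P$, the neighbors and the parent of $P$, and a binary string for each of these boxes. All positions are given relative to $\gamma(P)$. A \emph{solution} is a hierarchy together with a \emph{state} $u(P)\in\{0,1\}^{k^7}$ for each $k\geq k_0$ and $P\in\cT_k$, such that the rule accepts at every tile.
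\end{definition}

Suppose that a solution is given as a factor of iid. Call $P\in\cT_k$ \emph{$r$-settled} if $L_k\le r$ and it is known within $B(\gamma(P),r)$ that this box belongs to $\cT_k$ and has the state $u(P)$. Let $\delta_k(r)$ be the density of the tiles of $\cT_k$ that are not $r$-settled.

\begin{theorem}[Simulation]\label{thm:sim}
For every hierarchical problem and every large enough $k_0$ there is an LCL $\Pi$ with the following properties.
\begin{enumerate}
\item[(a)] Every $\Pi$-coloring $x$ determines a solution of the hierarchical problem, by a Borel translation-equivariant map. The label $x(z)$ determines the tile of $\cT_{k_0}$ that contains $z$, and the state of that tile.
\item[(b)] For every factor of iid solution there is a factor of iid $\Pi$-coloring such that, for all $r$,
\[
\P(R>Cr)\le\sum_{k\ge k_0}L_k\,2^{Ck\log k}\,\delta_k(r).
\]
\end{enumerate}
A suitable $k_0$ and the problem $\Pi$ can be computed from the rule and its time bound.
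\end{theorem}

The point of (b) is that a tile of volume about $L_k^d$ influences only $L_k^{1+o(1)}$ labels. The reason is that a tile is simulated by a small computation zone and by a few one-dimensional wires, all made of tiles of the previous level. The proof is in Appendix~\ref{app:sim}.

\section{Hierarchical Problems: Prescribed Tails}\label{sec:tails}

A set of profiles is \emph{effectively closed} if it consists of the profiles that have no initial segment in some computably enumerable list of \emph{forbidden} strings.

\begin{theorem}\label{thm:real}
Let $\cC$ be an effectively closed set of profiles. From an enumeration of its forbidden strings one can compute an LCL $\Pi$ with the following properties.
\begin{enumerate}
\item[(a)] For every uniform algorithm for $\Pi$ there is $a\in\cC$ such that $\P(R>2^{j-3})\ge c\,2^{-a_j}$ for all large $j$. In particular, this $a$ is unbounded.
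\item[(b)] For every regular $a\in\cC$ there is a uniform algorithm for $\Pi$ with $\P(R>2^j)=O(2^{-a_j})$.
\end{enumerate}
\end{theorem}

A solution will choose a profile $a\in\cC$ and, for each large $j$, a tiling $\cF_j$ with side lengths about $2^j$. No algorithm can commit to a tile of $\cF_j$ at radius $2^{j-3}$, since two independent commitments could overlap. We write $\cF_j$ into a $2^{-a_j}$ fraction of the vertices with a concatenated Reed--Solomon code. Changing a tile then changes a constant fraction of these vertices nearby, so that many vertices have to wait. The sets of vertices used for different $j$ are nested, so few other vertices have to wait.

\subsection{The Problem}

Throughout, $k\ge k_0$, and $k_0$ is large.

\paragraph{Heirs}
Put $g_k=\lfloor L_{k+1}/H_k\rfloor-1=(1-O(2^{-k}))N_k$. For $Q\in\cT_{k+1}$, the points $\gamma(Q)+H_kv$ with $v\in\{1,\dots,g_k\}^d$ lie in distinct tiles of $\cT_k$, and these tiles are contained in $Q$. We call them the \emph{heirs} of $Q$. We give them the \emph{ranks} $1,\dots,g_k^d$, in the lexicographic order of $v$. Other children have rank $\infty$. The rank of a tile is determined by the tile and its parent.

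\paragraph{Scales and Channels}
Level $k$ is responsible for the scales $j\in J_k=[j_k,j_{k+1})$, where $j_k=(k+2)^2$. Put $e_k=\bar a_{j_{k+1}}$. Given a profile $a$, the \emph{channels} of level $k$ are the integers $m$ with $a_{j_k}\le m\le e_k$. In particular, $a_j$ is a channel of level $k$ for each $j\in J_k$. The contents of channel $m$ will reach a $2^{-m}$ fraction of the vertices.

A tile of level $k+1$ passes channel $m$ to its first
\[
M_k(m)=\big\lceil g_k^d\,2^{\min(m,e_k)-\min(m,e_{k+1})}\big\rceil
\]
heirs, which receive it in their channel $\min(m,e_k)$. The number $M_k(m)$ is nonincreasing in $m$, and $M_l(m)=M_l(\min(m,e_k))$ for $l<k$. Since $0\le e_{k+1}-e_k\le(d-1)(2k+7)$, we have $M_k(m)\ge c\,4^k$ with $c=c(d)$. Thus rounding changes $M_k(m)$ by a factor $1+O(4^{-k})$. The errors are summable, and the product telescopes:
\begin{equation}\label{eq:prod}
\prod_{l=i}^{k-1}M_l(m)=\Theta\Big((L_k/L_i)^d\,2^{\min(m,e_i)-m}\Big)\qquad\text{for }k_0\le i\le k,\ 0\le m\le e_k.
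\end{equation}
Let $q_k$ be the least prime that is at least $k^7$. Then $M_k(m)\ge q_k$.

\paragraph{States}
The state of $P\in\cT_k$ has the following parts, with all boxes written relative to $\gamma(P)$:
\begin{itemize}
\item an initial segment $(a_0,\dots,a_{j_{k+1}})$ of a profile;
\item for each $j\in J_k$, a list $\cF_j(P)$ of pairwise disjoint boxes with side lengths in $[2^j,2^{j+1}]$ that all meet $P$ and together cover it;
\item for each channel $m$, a \emph{word} $w_m(P)\in\{0,1\}^{k^4}$.
\end{itemize}
Each listed box contains one of the $2^d$ extreme points of $P$, so a list takes $O(k^2)$ bits. There are $O(k^2)$ channels, so the state fits in $k^7$ bits.

\paragraph{The Rule}
Let $Q$ be the parent of $P$. The rule checks the format of the state and three conditions.
\begin{enumerate}
\item[(R1)] The initial segment of $P$ equals those of its neighbors and is extended by that of $Q$. It extends no string that is enumerated as forbidden within $k$ steps.
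\item[(R2)] For each $j\in J_k$, the lists of $P$ and of its neighbors are compatible in the sense of Lemma~\ref{lem:lists}, with $D=0$.
\item[(R3)] For each channel $m'$, the word $w_{m'}(P)$ encodes the following data, in a fixed injective way:
\begin{enumerate}
\item[(i)] the box $Q$;
\item[(ii)] the pairs $(j,\cF_j(P))$ for all $j\in J_k$ with $a_j=m'$;
\item[(iii)] for each channel $m$ of $Q$ with $\min(m,e_k)=m'$ and $\rk(P)\le M_k(m)$, the number $m$ and the residue
\[\sum_{s}w_m(Q)_s\,\rk(P)^s\ \bmod q_k,\]
where $w_m(Q)_s$ is bit number $s$ of $w_m(Q)$, counted from $0$.
\end{enumerate}
\end{enumerate}
The data in (R3) take $O(k^3)$ bits, so they fit in a word. The rule runs in time polynomial in $k$. Let $\Pi$ be the LCL that Theorem~\ref{thm:sim} gives for it. By (R1), every $\Pi$-coloring has a well-defined profile, which lies in $\cC$. By (R2) and Lemma~\ref{lem:lists}, it also has a tiling $\cF_j$ for each $j\ge j_{k_0}$, and $\cF_j(P)$ lists the tiles that meet $P$.

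\subsection{The Lower Bound}

Let $x,y$ be $\Pi$-colorings with the same profile. Let $P$ be a tile of level $k$ in $x$ and let $m$ be a channel of level $k$. Call $(P,m)$ \emph{shared} if $P$ is also a tile of level $k$ in $y$, with the same word $w_m(P)$. Put
\[
D_k(m)=\prod_{l=k_0}^{k-1}(1-l^{-2})M_l(m).
\]
By \eqref{eq:prod}, $D_k(m)\ge cL_k^d2^{-m}$.

\begin{claim}\label{cl:dist}
If $(P,m)$ is not shared, then $x$ and $y$ differ at $D_k(m)$ or more vertices of $P$.
\end{claim}

\begin{proof}
We use induction on $k$. For $k=k_0$ they differ at every vertex of $P$, by Theorem~\ref{thm:sim}(a).

Suppose that $(Q,m)$ is not shared, where $Q$ has level $k+1$, and put $m'=\min(m,e_k)$. Consider the first $M_k(m)$ heirs of $Q$ in $x$. Suppose that $(P,m')$ is shared for one of them. By (R3)(i), $Q$ is the parent of $P$ in $y$ as well. So $Q$ is a tile of $y$, the rank of $P$ is the same in both colorings, and the words $w_m(Q)$ in $x$ and $y$ are different. Their difference is the coefficient vector of a nonzero polynomial modulo $q_k$ of degree less than $(k+1)^4$. By (R3)(iii), $\rk(P)$ is a root of this polynomial. Hence the number of these heirs for which $(P,m')$ is shared is at most
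\[
(k+1)^4\lceil M_k(m)/q_k\rceil\le M_k(m)/k^2.
\]
Each of the others contains at least $D_k(m')=D_k(m)$ differences. The heirs are disjoint subsets of $Q$, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}(a)]
Let $x$ be a uniform algorithm. Its profile is invariant under translations, so by ergodicity it is almost surely equal to a fixed $a\in\cC$. Fix $j\in J_k$ and put $r=2^{j-3}$. Fix two boxes $P$ and $F$, with $P$ a $k$-box, and let $G$ be the event that $P\in\cT_k$ and $F\in\cF_j(P)$.

We first show that the event $E$ that $G$ is known within $P^{+r}$ is null. Let $v=2^{j-1}\mathbf e$. The sets $P^{+r}$ and $P^{+r}+v$ are disjoint, so $E$ and its translate by $v$ are independent. If both occur, then almost surely $F$ and $F+v$ are both tiles of $\cF_j$. This is impossible, since they are then distinct and overlap. Thus $\P(E)^2=0$.

Now let $A$ be the event that $G$ holds and fewer than $D_k(a_j)$ vertices $z\in P$ have $R(z)>r$. Resample $\xi$ outside $P^{+r}$ and let $y$ be the new output. Almost surely, $y$ is a $\Pi$-coloring with profile $a$, and it agrees with $x$ at every $z\in P$ with $R(z)\le r$. By Claim~\ref{cl:dist}, on $A$ the pair $(P,a_j)$ is almost surely shared. By (R3)(ii), $G$ then holds for $y$ too. The conditional probability, given $\xi$, that $G$ holds for $y$ is $\P(G\mid\xi|_{P^{+r}})$. So $A\subseteq E$ up to a null set, and $A$ is null.

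There are countably many pairs $P,F$. Therefore, almost surely, every tile of $\cT_k$ contains at least $D_k(a_j)$ vertices with $R(z)>r$. A tile has at most $H_k^d$ vertices, so
\[
\P(R>2^{j-3})\ge D_k(a_j)/H_k^d\ge c\,2^{-a_j}.\qedhere
\]
\end{proof}

\subsection{The Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:real}(b)]
Fix a regular $a\in\cC$. Constants may now depend on $a$. Construct $\cT_k$ by Lemma~\ref{lem:tiling} with $L=L_k$ and $h=2^{-k}L_k$, and construct $\cF_j$ by the same lemma with $L=h=2^j$. Give every tile its initial segment of $a$ and its true lists. It remains to define the words, and (R3) is a recursion for them.

Let $P\in\cT_i$. Write $P_i=P$, and let $P_{l+1}$ be the parent of $P_l$. For $k\ge i$ and $j\in J_k$, call $P$ \emph{$j$-active} if
\[
\rk(P_l)\le M_l(a_j)\qquad\text{for all }i\le l<k.
\]
A $j$-active tile is $j'$-active whenever $j_i\le j'\le j$. Every tile of $\cT_i$ is $j$-active for all $j\in J_i$. By \eqref{eq:prod}, each tile of $\cT_k$ has at most
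\begin{equation}\label{eq:active}
C(L_k/L_i)^d\,2^{e_i-a_j}
\end{equation}
$j$-active descendants in $\cT_i$. So the $j$-active tiles of $\cT_i$ have density at most $CL_i^{-d}2^{e_i-a_j}$. This tends to $0$, and hence almost surely each tile is $j$-active for only finitely many $j$.

The recursion for the words of $P$ refers to $w_m(P_k)$ only if $\rk(P_l)\le M_l(m)$ for all $i\le l<k$. In that case $P$ is $j_k$-active, because $m\ge a_{j_k}$, and $P$ is $j$-active for each list $\cF_j(P_k)$ that is written in $w_m(P_k)$. It follows that the recursion terminates, and we obtain a factor of iid solution. It also follows that the state of $P$ is determined by the triples
\begin{equation}\label{eq:data}
\big(P_k,\ P_{k+1},\ \cF_j(P_k)\big),\qquad\text{where $k\geq i$, $j\in J_k$ and $P$ is $j$-active.}
\end{equation}

\begin{claim}\label{cl:delta}
For all $i\ge k_0$ and $n\geq0$ we have $\delta_i(3\cdot2^n)\le CL_i^{-d}\,2^{e_i-a_n}$.
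\end{claim}

\begin{proof}
If $n<j_{i+1}$, then $a_n\le e_i$, and the trivial bound $\delta_i\le L_i^{-d}$ is enough. Assume that $n\ge j_{i+1}$ and put $r=2^n$.

For $j\in J_k$ with $j<n$, call $Q\in\cT_k$ \emph{$j$-late} if $Q$, its parent and $\cF_j(Q)$ are not all known within $B(\gamma(Q),2r)$. If $Q$ is $j$-late, then at every $z\in Q$ the event of Lemma~\ref{lem:tiling} fails, with radius $r$, for one of $\cT_k$, $\cT_{k+1}$ and $\cF_j$. For each of these three tilings $L^2/h\le2^j$, since $(k+1)^2+(k+1)\le j_k$. So the $j$-late tiles have density at most $CL_k^{-d}\exp(-c\,2^{n-j})$.

Suppose that $P\in\cT_i$ is not $n$-active. Then all triples in \eqref{eq:data} have $j<n$, and they satisfy $|\gamma(P)-\gamma(P_k)|\le\sum_{l\le k}H_l\le r$. So $P$ is $3r$-settled, unless $P_k$ is $j$-late for one of these triples. By \eqref{eq:active},
\[
\delta_i(3r)\le CL_i^{-d}\,2^{e_i}\Big(2^{-a_n}+\sum_{j<n}2^{-a_j}\exp(-c\,2^{n-j})\Big).
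\]
As $a$ is regular, $2^{-a_j}\le C^{n-j}2^{-a_n}$. The expression in parentheses is therefore $O(2^{-a_n})$.
\end{proof}

Theorem~\ref{thm:sim}(b) and Claim~\ref{cl:delta} give a $\Pi$-coloring with
\[
\P(R>C2^n)\le C2^{-a_n}\sum_{i\ge k_0}2^{-(d-1)i^2+Ci\log i+e_i}.
\]
The series converges, because $e_i\le(d-1)(i+3)^2-(i+3)^{4/3}$. By regularity, the constant in the radius can be removed at the cost of a constant factor in the bound.
\end{proof}

\section{Classification of Uniform Complexities}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A spectrum clearly satisfies (i). It satisfies (ii) by Theorem~\ref{thm:compact}, applied to $p_j=n2^{-a_j}$.

Conversely, let $\cS$ satisfy (i) and (ii). Let $n$ also encode a bound on the increments, and let $\theta$ check this bound. Then every unbounded profile that satisfies $\exists n\forall j\,\theta$ is regular, and so lies in $\cS$.

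Let $\cC$ be the set of profiles $b$ with the following property. For every $J$ with $b_J>0$ there are an index $n<J$ with $b_n=0$ and an initial segment $(a_0,\dots,a_J)$ of a profile such that
\[
b_j\le a_j\quad\text{and}\quad\theta(n,a_0,\dots,a_j)\qquad\text{for all }j\le J.
\]
For each $J$ this is a decidable property of $b_0,\dots,b_J$, so $\cC$ is effectively closed. Let $\Pi$ be given by Theorem~\ref{thm:real}.

If $a\in\cS$ has the witness $n$, then $b_j=\max(a_j-a_n,0)$ defines a regular member of $\cC$ with $b_j=a_j+O(1)$. Hence $\cS\subseteq\Spec(\Pi)$.

Now take any uniform algorithm for $\Pi$, and let $b\in\cC$ be the unbounded profile from Theorem~\ref{thm:real}(a). Only finitely many $n$ have $b_n=0$. By K\H{o}nig's lemma, there are a single $n$ and a profile $a\ge b$ with $\theta(n,a_0,\dots,a_j)$ for all $j$. So $a\in\cS$, and
\[
\P(R>2^j)=\Omega(2^{-a_{j+3}})=\Omega(2^{-a_j}).
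\]
This is the last assertion of the theorem. Together with (i), it gives $\Spec(\Pi)\subseteq\cS$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hier}]
For a computable regular profile $a$, apply Theorem~\ref{thm:main} to the set of regular $b$ with $b_j\le a_j+O(1)$.

Let $\alpha=\inf_i\alpha_i$ for a computable sequence of rationals. The set of regular $a$ with $a_j\le\alpha j+O(1)$ is defined by $\exists n\,\forall i,j\ (a_j\le\alpha_ij+n)$, so it is $\Sigma^0_2$. It contains $\min(\lfloor\alpha j\rfloor,\bar a_j)=\alpha j+O(1)$. Theorem~\ref{thm:main} gives a problem with optimal tail $r^{-\alpha}$.

Conversely, let $\Pi$ have optimal tail $r^{-\alpha}$. Fix an integer $K$ and an algorithm with $\P(R>2^j)\le K2^{-\alpha j}$ for all $j$. For a rational $q>0$, the bounds $p_j=K2^{-\lfloor qj\rfloor}$ can be achieved if and only if $q\le\alpha$. By Theorem~\ref{thm:compact}, the rationals $q>\alpha$ are computably enumerable.
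\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mom}]
By Theorem~\ref{thm:gap}, $\bM(\Pi)\in[0,d-1]\cup\{\infty\}$. For a rational $q\ge0$, we have $\bM(\Pi)>q$ if and only if the bounds $p_j=K2^{-\lfloor\beta j\rfloor}$ can be achieved for some integer $K$ and some rational $\beta>q$. By Theorem~\ref{thm:compact}, this is a $\Sigma^0_2$ property of $q$.

A problem without constraints has $\bM=\infty$, and a problem with optimal tail $1/\log r$ has $\bM=0$. Let $\alpha\in(0,d-1]$ be as in the statement. Let $\cS$ consist of the regular $a$ such that $a_j\le qj+O(1)$ for some rational $q<\alpha$. This set is $\Sigma^0_2$. The problem given by Theorem~\ref{thm:main} has an algorithm with tail $O(r^{-q})$ for every $q<\alpha$, and each of its algorithms has tail $\Omega(r^{-q})$ for some $q<\alpha$. So its critical moment is $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ffiid}]
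By Theorem~\ref{thm:compact}, $\Pi\in\ffiid$ if and only if there is a sequence of nonnegative rationals that tends to $0$ and passes all the tests. This is a $\Sigma^1_1$ condition.

We use two facts due to Kleene \cite[Chapter 16]{Rog}. Having an infinite branch is a $\Sigma^1_1$-complete property of computable trees $W\subseteq\mathbb N^{<\mathbb N}$, and some computable tree has infinite branches but no hyperarithmetic one.

For a profile $a$ put $h_a(i)=\min\{j:a_j>i\}$. Let $\cC_W$ be the set of profiles $a$ such that, for every $j$, the tree $W$ has a node $\nu$ of length $a_j$ with $\nu(i)\le h_a(i)$ for all $i<a_j$. This set is effectively closed, uniformly in $W$. Let $\Pi_W$ be the problem that Theorem~\ref{thm:real} computes from it.

If $W$ has an infinite branch, then every regular profile that grows slowly enough lies in $\cC_W$, so $\Pi_W\in\ffiid$. If $\Pi_W\in\ffiid$, then Theorem~\ref{thm:real}(a) gives an unbounded $a\in\cC_W$, and by K\H{o}nig's lemma $W$ has an infinite branch bounded by $h_a$. This proves completeness.

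Finally, suppose that an algorithm for $\Pi_W$ satisfies $\P(R>g(i))\le2^{-i}$ for all $i$. Its profile from Theorem~\ref{thm:real}(a) then satisfies $h_a(i)\le g(i+C)+C$ for an integer $C$. So $W$ has an infinite branch below this bound, and the leftmost such branch is arithmetic in $g$. For Kleene's tree, $g$ cannot be hyperarithmetic.
\end{proof}

\section{Open Questions}\label{sec:open}

\begin{enumerate}
\item Which sets of tail bounds occur within a factor $2^{(\log_2 r)^{2/3}}$ of $r^{-(d-1)}$? Theorem~\ref{thm:compact} still applies there, but our simulation is too wasteful to give a converse.
\item Our alphabets are very large. Does some familiar problem, such as finding a homomorphism from $\Z^d$ to a fixed finite graph, have a non-integer critical moment?
\item What is the corresponding classification on other groups of polynomial growth?
\end{enumerate}

\appendix

\section{Uniform Construction of Box Tilings -- Proof of Lemma~\ref{lem:tiling}}\label{app:tiling}

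Put $K=\lceil L/h\rceil L\le2L^2/h$. Every integer $n\ge K$ is a sum of integers from $[L,L+h]$: write $n=qL+s$ with $0\le s<L\le qh$, and spread $s$ over the $q$ summands. So a box with side lengths at least $K$ can be subdivided into tiles of the required size. We fix a translation-invariant way of doing this. Put $\rho=4\cdot25^dK$.

\paragraph{The Construction}
We work in rounds. In each round, every vertex becomes a \emph{candidate} independently with probability $\rho^{-d}$. A candidate $y$ is \emph{accepted} if no other candidate of this round is within distance $12\rho$, and some vertex of $B(y,\rho)$ is not covered by a box from an earlier round. An accepted $y$ chooses a box $Q_y$ with
\[
B(y,2\rho)\subseteq Q_y\subseteq B(y,3\rho).
\]
We require each bounding hyperplane of $Q_y$ to be at distance at least $K$ from each parallel bounding hyperplane of every earlier $Q_{y'}$ with $|y-y'|\le12\rho$. Here bounding hyperplanes lie at half-integer coordinates.

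Such a box exists. Accepted vertices are more than $\rho$ apart, since $Q_{y'}$ covers $B(y,\rho)$ when $|y-y'|\le\rho$. So there are at most $25^d$ relevant vertices $y'$, and they exclude fewer than $\rho$ of the $\rho+1$ positions for each hyperplane. Among the possible boxes we take the lexicographically first one relative to $y$.

Boxes from the same round are disjoint. The centers of any two earlier boxes that meet $Q_y$ are within $12\rho$ of each other and of $y$. So these boxes come from different rounds, and their parallel bounding hyperplanes are at least $K$ apart. Cut $Q_y$ along the bounding hyperplanes of all earlier boxes that meet it. The pieces are boxes with side lengths at least $K$, and each is either inside an earlier box or disjoint from all of them. Subdivide the pieces of the second kind into tiles. These tiles are never changed, and after every round the tiles partition the covered set.

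\paragraph{The Coding Radius}
An uncovered vertex $z$ becomes covered if the round has exactly one candidate in $B(z,13\rho)$ and this candidate lies in $B(z,\rho)$. Whatever the past, this has probability at least $c_0=c_0(d)>0$. So the tiles cover $\Z^d$ almost surely.

By induction on $s$, the decision of a vertex in round $s$ depends only on the candidates within distance $12\rho s$. Hence the tile of $z$ is known within $B(z,12\rho(s+1))$ with probability at least $1-(1-c_0)^s$. Finally, each tile that meets $B(z,2L)$ contains one of the $9^d$ points of $(z+L\Z^d)\cap B(z,4L)$. Since $\rho=O(L^2/h)$, a union bound over these points finishes the proof.\qed

\section{Simulation of Hierarchical Problems -- Proof of Theorem~\ref{thm:sim}}\label{app:sim}

The tiles of level $k$ will run the check for level $k+1$, as in the fixed-point construction with variable zoom factor of \cite{DRS}. There are two new points. The simulation must work on irregular tilings that are not nested, and we must count the labels that depend on a given tile.

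\paragraph{Tableaux and Wires}
Fix a large $k$ and put $T=2^k$, $\lambda=(k+1)^8$ and $D=10L_{k+1}$. Consider a tiling by $(k+1)$-boxes. For a tile $Q$, let $Q_0=Q$, and let $Q_1,\dots,Q_n$ be its neighbors in the lexicographic order of their corners. Note that $n=O(1)$.

The \emph{tableau} of $Q$ consists of the points
\[
z_Q(s,\tau)=\gamma(Q)+H_k(s\mathbf 1+\tau\mathbf e),\qquad 1\le s\le T,\quad 0\le\tau\le T.
\]
They are distinct because $d\ge2$. We think of $z_Q(s,\tau)$ as cell $s$ of a tape at time $\tau$. For $1\le l\le n$ and $1\le s\le\lambda$, the \emph{wire} $(Q,l,s)$ of $Q$ is the lattice path from $z_{Q_l}(s,0)$ to $z_Q(l\lambda+s,0)$ that corrects the $d$ coordinates one after another. The following facts hold, with constants that depend only on $d$.
\begin{enumerate}
\item[(G1)] A $k$-box that contains a tableau point of $Q$ lies inside $Q$ and contains no other tableau point. If $|s-s'|\le1$, then $z_Q(s,\tau)$ and $z_Q(s',\tau-1)$ are within distance $2H_k\le3L_k$.
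\item[(G2)] If a $k$-box $P$ meets the tableau or a wire of $Q$, then $Q$ and all its neighbors meet $P^{+D}$.
\item[(G3)] A $k$-box meets $O(1)$ wires.
\item[(G4)] In any tiling by $k$-boxes, the tableau and the wires of $Q$ together meet $O(k^8N_k)$ tiles.
\end{enumerate}
Fact (G1) follows from $(2T+1)H_k\le L_{k+1}$. For (G2), the wires of $Q$ stay within distance $5L_{k+1}$ of $Q$. For (G3), only $O(1)$ pairs $(Q,l)$ matter. The wires with a given $(Q,l)$ are translates of one another by multiples of $H_k\mathbf 1$, and each consists of at most $d$ axis-parallel segments. Distinct translates of a segment differ by at least $H_k$ in a coordinate that is constant along it, so a $k$-box meets at most one of them. For (G4), each of the $n\lambda$ wires meets $O(N_k)$ tiles, and the tableau has $T(T+1)\le N_k$ points.

\paragraph{The Local Check}
Let $\omega$ be the description of a one-tape Turing machine. We choose it below. The \emph{full state} of a tile $P$ of level $k$ is a string $U(P)$ of $k^8$ bits, with the following fields:
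\begin{itemize}
\item the state $u(P)$, in the first $k^7$ bits;
\item a string $u^\uparrow(P)$ of $(k+1)^7$ bits;
\item a list $\cV(P)$ of $(k+1)$-boxes, written relative to $\gamma(P)$;
\item one bit for each wire that meets $P$;
\item if $P$ contains a tableau point, a tape symbol of the machine $\omega$, possibly marked with a head state.
\end{itemize}
The wires and tableau points that meet $P$ are computed from $\cV(P)$, which is possible by (G2). The \emph{input} of a tile $Q$ of level $k+1$ is the string $U(Q_0)U(Q_1)\cdots U(Q_n)$ followed by a \emph{header}. The header starts with a separator and contains $\omega$, the number $k+1$ in unary, and the boxes $Q_0,\dots,Q_n$ relative to $\gamma(Q)$.

The \emph{check at $P$} reads the full states of $P$ and its neighbors. It verifies their format and four conditions.
\begin{enumerate}
\item[(C1)] The list $\cV(P)$ consists of pairwise disjoint $(k+1)$-boxes that all meet $P^{+D}$ and together cover it. It is compatible with the lists of the neighbors, in the sense of Lemma~\ref{lem:lists}.
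\item[(C2)] The rule accepts at $P$, when the parent is read from $\cV(P)$ and the state of the parent is taken to be $u^\uparrow(P)$. Every neighbor with the same parent has the same string $u^\uparrow$.
\item[(C3)] A wire that meets both $P$ and a neighbor has the same bit in both. If $P$ contains an endpoint of a wire, then the bit of the wire equals the tape symbol at that point.
\item[(C4)] Suppose that $P$ contains $z_Q(s,\tau)$. If $\tau=0$, its symbol is a bit when $s\le(n+1)\lambda$, and otherwise it is the correct header symbol or blank. This bit is bit number $s$ of $u^\uparrow(P)$ when $s\le(k+1)^7$. The head is in its initial state at $s=1$ and nowhere else. If $\tau>0$, the symbol follows from the symbols of the cells $s-1,s,s+1$ at time $\tau-1$ by the transition rule of $\omega$, where halting configurations repeat and cells outside the tableau are blank. In all cases, the symbol is not marked with the rejecting state.
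\end{enumerate}

There is a single one-tape machine $\mathsf M$ that, given the input of a tile of any level $k$, performs the check at this tile for the string $\omega$ that it finds in the header. We may assume that it never moves left of its first cell. Its running time is polynomial in $k+|\omega|$. We now let $\omega$ be the description of $\mathsf M$. This is not circular, because $\mathsf M$ was defined for all $\omega$ at once.

Choose $k_0$ so large that two things hold for all $k\ge k_0$. First, the fields fit in $k^8$ bits. This is possible by (G3), since they take $O(k^7+|\omega|)$ bits. Second, inputs of level $k+1$ have length less than $T=2^k$, and $\mathsf M$ halts on them in fewer than $T-1$ steps. These are explicit inequalities, so $k_0$ can be computed.

We can now define $\Pi$. The label of $z$ is a $k_0$-box containing $z$, written relative to $z$, together with a full state. The constraints say that all vertices of this box name the same box and the same full state, and that the check passes at the box. The alphabet and the radius are finite.

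\paragraph{Proof of (a)}
Suppose that we have a tiling $\cT_k$ with full states that pass the check everywhere. A $\Pi$-coloring gives this for $k=k_0$. By (C1) and Lemma~\ref{lem:lists}, the lists describe a tiling $\cT_{k+1}$. For $Q\in\cT_{k+1}$, define $U(Q)$ to be the first $\lambda$ bits in row $0$ of its tableau.

By (C3), each wire carries a single bit from one end to the other. So row $0$ of the tableau holds exactly the input of $Q$. By (C4), the tableau is a run of $\mathsf M$ on this input that does not reject. The machine halts within the tableau, so it accepts. Thus the check passes at every tile of $\cT_{k+1}$, and we can continue by induction.

It remains to show that $u^\uparrow(P)=u(Q)$ for every child $P$ of $Q$, since then (C2) says that the rule accepts everywhere. Let $Q^\circ$ be the box of those $z\in Q$ with $z\ge\gamma(Q)+H_k\mathbf 1$ coordinatewise. The tiles of $\cT_k$ that meet $Q^\circ$ are children of $Q$ and form a connected family. Every other child is within distance $H_k$ of $Q^\circ$, and so is a neighbor of one of them. By (C2), all children have the same string $u^\uparrow$. By (G1) and (C4), this string is $u(Q)$.

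\paragraph{Proof of (b)}
Take a factor of iid solution. For $P\in\cT_k$ and $Q'\in\cT_{k+1}$, write $P\to Q'$ if $P$ meets the tableau or a wire of $Q'$ or of a neighbor of $Q'$. Each tile has $O(1)$ outgoing arrows. By (G4), each tile of $\cT_{k+1}$ has $O(k^8N_k)$ incoming arrows. So a given tile of $\cT_k$ can be reached along arrows from at most
\begin{equation}\label{eq:reach}
\prod_{l=i}^{k-1}Cl^8N_l\le L_k2^{Ck\log k}
\end{equation}
tiles of $\cT_i$. The tiles of $\cT_i$ from which level $k$ can be reached therefore have density at most $L_k^{1-d}2^{Ck\log k}$. This tends to $0$ as $k\to\infty$. Hence, almost surely, only finitely many tiles can be reached from any given tile.

We define the full states by recursion along the arrows. The fields $u(P)$, $u^\uparrow(P)$ and $\cV(P)$ get their true values. The wire $(Q,l,s)$ carries bit number $s$ of $U(Q_l)$. The tableau of $Q$ carries the run of $\mathsf M$ on the input of $Q$. This defines $U(P)$ from the following data: the box $P$ and its state, the tiles of $\cV(P)$ and their states, and the full states $U(Q')$ with $P\to Q'$.

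All conditions of the check hold by construction, except possibly the last sentence of (C4). If $P$ contains a tableau point of $Q$, that sentence holds provided that the check passes at $Q$. Since $P\to Q$, induction along the arrows shows that the check passes everywhere. So level $k_0$ gives a factor of iid $\Pi$-coloring $x$.

Say that a vertex $z$ \emph{uses} a tile if that tile can be reached from the level $k_0$ tile of $z$ by zero or more arrows, or belongs to $\cV(P)$ for such a reachable $P$. The finitely many tiles that $z$ uses, together with their states, determine $x(z)$. A tile $Q\in\cT_k$ belongs to $O(N_{k-1}^d)=2^{O(k)}$ lists $\cV(P)$. By \eqref{eq:reach}, it is used by at most $L_k2^{Ck\log k}$ vertices, and they all lie within distance $CL_k$ of $\gamma(Q)$.

If every tile used by $z$ is $r$-settled, then $x(z)$ is known within $B(z,Cr)$. By double counting, the probability that $0$ uses a tile of $\cT_k$ that is not $r$-settled is at most $L_k2^{Ck\log k}\delta_k(r)$. Summing over $k$ gives (b).\qed

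\end{document}
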